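\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Derivations in Bunce-Deddens-Toeplitz Algebras by Averaging]{Unbounded Derivations in Bunce-Deddens-Toeplitz Algebras by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Klimek, McBride, Rathnayake, Sakai and Wang which classifies unbounded derivations in Bunce-Deddens-Toeplitz and Bunce-Deddens algebras up to approximately inner ones. One averaging identity replaces the Fourier analysis of derivations, for both families of algebras and for all supernatural numbers at once.
\end{abstract}

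\maketitle

\section{Introduction}

Unbounded derivations in C$^*$-algebras serve as generators of dynamics and as noncommutative vector fields; see \cite{Sa}. A basic problem is to describe the derivations on a given dense domain up to approximately inner ones. Bratteli, Elliott and Jorgensen \cite{BEJ} solved it for the finite elements of an ergodic action of a compact abelian group on a simple C$^*$-algebra.

This paper concerns the same problem for the Bunce-Deddens-Toeplitz algebra $A(N)$ and the Bunce-Deddens algebra $B(N)$ of a supernatural number $N$ \cite{BD1}, \cite{BD2}. Each is generated by a shift $S$ and by periodic diagonal operators. The main result of Klimek, McBride, Rathnayake, Sakai and Wang \cite{KMRSW} says that a derivation defined on polynomials in these generators is, in exactly one way, an explicit special derivation plus an approximately inner one. The special derivations are parametrized by $\mathbb C$ for infinite $N$ and by $C(S^1)$ for finite $N$. In $B(N)$ with $N$ finite the remainder is inner.

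Except in this last case, which is treated by a matrix computation, the proof in \cite{KMRSW} expands a derivation in a Fourier series with respect to a circle action. It classifies the covariant derivations of each degree, decides case by case which of them are approximately inner, and resums with the Fej\'er kernel. For $A(N)$ with $N$ finite it also has to compare the Fourier components with those of the induced derivation in $B(N)$. The Fourier method is also the one used in the later work on monothetic groups \cite{KM} and on smooth subalgebras \cite{KMP1}, \cite{KMP2}.

Our proof needs none of these steps. We show that for every derivation $d$ the sequence $\frac1m(S^*)^md(S^m)$ converges in norm, and that its limit is the only obstruction to approximate innerness. When the limit is zero, three explicit inner corrections make $d$ small on the generators. Every possible limit is attained by exactly one special derivation, and the classification follows. As a by-product, $d$ is approximately inner if and only if $\|d(S^m)\|=o(m)$.

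The ingredients have precedents. The relation between sublinear growth of a cocycle and its approximation by coboundaries is familiar from ergodic theory and from isometric group actions; see de Cornulier, Tessera and Valette \cite{CTV}. Averaging over unitaries to remove a derivation from a finite-dimensional subalgebra is classical; see \cite{Sa}. Limits of $(S^*)^kaS^k$ for the unilateral shift were studied by Barr\'{\i}a and Halmos \cite{BH}. The rank-one commutators in our second correction occur in Gerritzen's description of the derivations of the algebraic Toeplitz algebra \cite{G}, as presented in \cite[Section 5]{NH}. Our contribution is the observation that these devices together give the whole classification. No result of the papers cited is assumed in the proofs.

\section{Definitions and preliminary facts}

\subsection{The algebras}
Fix a supernatural number, that is, a formal product $N=\prod_p p^{\epsilon_p}$ over the primes with $\epsilon_p\in\{0,1,\ldots,\infty\}$. It is {\it finite} if it is an ordinary positive integer. A sequence will be called {\it periodic} if it has a finite period dividing $N$.

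We write $E_k$ for the canonical basis vectors of $\ell^2(\Z_{\geq0})$ and of $\ell^2(\Z)$. The shift $E_k\mapsto E_{k+1}$ is denoted by $U$ in the first space and by $V$ in the second. The label operator $E_k\mapsto kE_k$ is denoted by $\K$ and $\mathbb L$ respectively. Let $\mathcal A(N)$ be the $*$-algebra generated by $U$ and the periodic diagonal operators in $\ell^2(\Z_{\geq0})$, and let $\mathcal B(N)$ be the $*$-algebra generated by $V$ and the periodic diagonal operators in $\ell^2(\Z)$. Their norm closures are $A(N)$ and $B(N)$. The compression to $\ell^2(\Z_{\geq0})$ of an operator $b$ in $\ell^2(\Z)$ is denoted by $T(b)$.

This is the usual concrete model of the quotient of $A(N)$ by the compact operators. Indeed, extend $a\in A(N)$ by zero to $\ell^2(\Z)$. The strong limit $\xi(a)=\lim_n V^{-n!}aV^{n!}$ exists on the generators and their adjoints, and so defines a $*$-homomorphism of $A(N)$ onto $B(N)$ which takes $\mathcal A(N)$ onto $\mathcal B(N)$. It annihilates compact operators. Since $a-T(\xi(a))$ has finite rank for $a\in\mathcal A(N)$, and hence is always compact, it annihilates nothing else.

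\subsection{Common structure of the algebras}
From now on $(X,\mathcal X,S)$ stands for either of the triples
\[(A(N),\mathcal A(N),U),\qquad (B(N),\mathcal B(N),V).\]
For an operator $R$ we abbreviate $(R^*)^k$ to $R^{*k}$.

Let $\Gamma\subset S^1$ be the group of roots of unity whose order divides $N$. For $\lambda\in\Gamma$ define a unitary $W_\lambda\in\mathcal X$ by $W_\lambda E_k=\lambda^kE_k$. If $\lambda$ has order $j$, the powers of $W_\lambda$ span the $j$-periodic diagonal operators. The relations
\begin{equation}\label{relations}
S^*S=I,\qquad W_\lambda S=\lambda SW_\lambda,\qquad W_\lambda S^*=\bar\lambda S^*W_\lambda
\end{equation}
therefore show that $\mathcal X$ is spanned by the monomials $S^rS^{*s}W_\lambda$ with $r,s\geq0$ and $\lambda\in\Gamma$.

For $g\in C(S^1)$ put $T_g=g(V)$ if $S=V$, and let $T_g$ be the Toeplitz operator $T(g(V))$ if $S=U$. In both cases we have the standard equality $\|T_g\|=\|g\|_\infty$, and $T_{z^{r-s}}=S^{*s}S^r$. Hence $\{T_g: g\in C(S^1)\}$ is a closed subspace of $X$. Checking on powers of $z$, we also get:
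\begin{equation}\label{toeplitz}
S^*T_gS=T_g,\qquad W_\lambda T_gW_\lambda^{-1}=T_{g(\lambda\,\cdot\,)}.
\end{equation}

\section{Averages of derivations}

\subsection{The averaging identity}
A {\it derivation} in $X$ is a linear map $d:\mathcal X\to X$ with $d(ab)=d(a)b+ad(b)$. Neither continuity nor compatibility with the involution is assumed. It is {\it inner} if $d=[x,\cdot\,]$ for some $x\in X$. It is {\it approximately inner} if there is a sequence $x_n\in X$ such that $[x_n,a]\to d(a)$ in norm for all $a\in\mathcal X$. By the Leibniz rule it suffices to have this convergence for $S$, $S^*$ and the periodic diagonal operators.

\begin{lem}\label{average}
Let $d$ be a derivation in $X$, let $R\in\mathcal X$ satisfy $R^*R=I$, and put $c_k=R^{*k}d(R^k)$. For $m\geq1$ define
\[d^{R,m}=d+\frac1m\sum_{k=0}^{m-1}[c_k,\cdot\,].\]
Then we have:
\begin{equation}\label{identity}
R^*d^{R,m}(R)=\frac{c_m}{m}=\frac1m\sum_{k=0}^{m-1}R^{*k}c_1R^k.
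\end{equation}
\end{lem}

\begin{proof}
We have $c_0=d(I)=0$, and the Leibniz rule for $R^kR$ gives $c_{k+1}=R^*c_kR+c_1$. This proves the second equality. It also gives
\[R^*\big(d(R)+[c_k,R]\big)=c_1+R^*c_kR-c_k=c_{k+1}-c_k,\]
and averaging over $0\leq k<m$ proves the first.
\end{proof}

\subsection{The symbol of a derivation}

\begin{prop}\label{symbol}
For every derivation $d$ in $X$ there is a unique $g\in C(S^1)$ such that, in norm,
\[\lim_{m\to\infty}\frac1m S^{*m}d(S^m)=T_g.\]
Moreover, $g(\lambda z)=g(z)$ for all $\lambda\in\Gamma$ and $z\in S^1$.
\end{prop}

\begin{proof}
If $a=S^rS^{*s}W_\lambda$ and $k\geq\max(r,s)$, then \eqref{relations} gives
\[S^{*k}aS^k=\lambda^k\,T_{z^{r-s}}W_\lambda.\]
So $\frac1m\sum_{k<m}S^{*k}aS^k$ tends to $T_{z^{r-s}}$ if $\lambda=1$, and to zero otherwise. These averages are linear contractions in $a$, and the monomials span a dense subspace of $X$. Hence for every $a\in X$ they converge to an element of the closed subspace $\{T_g\}$. Taking $a=S^*d(S)$ and using \eqref{identity} proves the first claim.

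Now let $\lambda\in\Gamma$ and $\lambda^m=1$, so that $W_\lambda$ commutes with $S^m$ and $S^{*m}$. Applying $d$ to $[S^m,W_\lambda]=0$ and multiplying on the left by $S^{*m}$, we obtain:
\[[S^{*m}d(S^m),W_\lambda]=S^{*m}[d(W_\lambda),S^m].\]
The right side has norm at most $2\|d(W_\lambda)\|$. Divide by $m$ and let $m\to\infty$ through the multiples of the order of $\lambda$. We get $[T_g,W_\lambda]=0$, which by \eqref{toeplitz} is the second claim.
\end{proof}

We call $g$ the {\it symbol} of $d$ and denote it by $\sigma(d)$. It depends linearly on $d$. By \eqref{identity} and \eqref{toeplitz},
\begin{equation}\label{compute}
S^*d(S)=T_g\quad\text{implies}\quad\sigma(d)=g.
\end{equation}

\subsection{Approximately inner derivations}

\begin{prop}\label{criterion}
For a derivation $d$ in $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $d$ is approximately inner;
\item $\|d(S^m)\|/m\to0$ as $m\to\infty$;
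\item $\sigma(d)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For any $x\in X$, the Leibniz rule for $d-[x,\cdot\,]$ gives
\[\|d(S^m)\|\leq 2\|x\|+m\,\|d(S)-[x,S]\|.\]
Thus (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). Fix $\varepsilon>0$ and a finite divisor $j$ of $N$, and let $W=W_\lambda$ with $\lambda$ of order $j$. We add three inner derivations to $d$.

\smallskip
{\it Step 1: averaging over powers of $S$.}
Put $d'=d^{S,m}$. By \eqref{identity} and (iii) we can choose $m$ so that
\[\|d'(S^*)S\|=\|S^*d'(S)\|=\tfrac1m\|S^{*m}d(S^m)\|<\varepsilon.\]
The first equality comes from applying $d'$ to $S^*S=I$.

\smallskip
{\it Step 2: the rank-one defect of $S$.}
We find $d''=d'+[x,\cdot\,]$ with
\begin{equation}\label{small}
\|d''(S)\|<2\varepsilon,\qquad\|d''(S^*)\|<2\varepsilon.
\end{equation}
If $S=V$, take $x=0$. If $S=U$, let $P=I-UU^*$ be the projection onto $\mathbb CE_0$. We have $\|bP\|=\|bE_0\|$ and $\|Pb\|=\|b^*E_0\|$ for any bounded $b$, and the vectors $p(U)E_0$, with $p$ a polynomial, are dense. So there are polynomials $p,q$ such that
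\[\|d'(U^*)P-p(U)P\|<\varepsilon,\qquad\|Pd'(U)-Pq(U^*)\|<\varepsilon.\]
Take $x=Up(U)-U^*q(U^*)$. Then $[x,U]=-Pq(U^*)$ and $[x,U^*]=-p(U)P$, so that
\[\begin{aligned}
d''(U)&=UU^*d'(U)+\big(Pd'(U)-Pq(U^*)\big),\\
d''(U^*)&=d'(U^*)UU^*+\big(d'(U^*)P-p(U)P\big).
\end{aligned}\]
Together with Step 1 this gives \eqref{small}.

\smallskip
{\it Step 3: averaging over powers of $W$.}
Put $d'''=(d'')^{W,j}$. Since $W^j=I$, formula \eqref{identity} gives $d'''(W)=0$. Hence $d'''$ vanishes on all $j$-periodic diagonal operators. If $a$ is $S$ or $S^*$, then $W^ka=\mu^kaW^k$, where $\mu$ is $\lambda$ or $\bar\lambda$. Applying $d''$ and multiplying on the left by $W^{-k}$, we obtain:
\[d''(a)+[W^{-k}d''(W^k),a]=\mu^kW^{-k}d''(a)W^k.\]
The average of the left side over $0\leq k<j$ is $d'''(a)$. Therefore $\|d'''(a)\|\leq\|d''(a)\|<2\varepsilon$.

\smallskip
Carry out the three steps with $\varepsilon=1/n$ and $j=\gcd(n!,N)$, and write $d'''=d-[x_n,\cdot\,]$. Then $[x_n,a]\to d(a)$ for $a=S$ and $a=S^*$. For a periodic diagonal operator $a$ we have $[x_n,a]=d(a)$ for all large $n$. This proves (i).
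\end{proof}

\section{Classification of unbounded derivations}

We now deduce the four classification theorems of \cite[Section 4]{KMRSW}. By Proposition \ref{criterion}, two derivations differ by an approximately inner one exactly when their symbols agree. So the main remaining task is to compute the symbols of the special derivations.

We begin with infinite $N$. Commutators with $\K$ and $\mathbb L$, computed on finitely supported vectors, send $S$ to $S$, $S^*$ to $-S^*$ and diagonal operators to zero. They therefore define derivations in $A(N)$ and $B(N)$.

\begin{theo}
Let $N$ be infinite.
\begin{enumerate}[(i)]
\item For every derivation $d$ in $A(N)$ there is exactly one $C\in\mathbb C$ such that $d-C[\K,\cdot\,]$ is approximately inner.
\item For every derivation $\delta$ in $B(N)$ there is exactly one $C\in\mathbb C$ such that $\delta-C[\mathbb L,\cdot\,]$ is approximately inner.
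\end{enumerate}
\end{theo}

\begin{proof}
The group $\Gamma$ is infinite, hence dense in $S^1$, so every symbol is constant by Proposition \ref{symbol}. By \eqref{compute}, the derivations $C[\K,\cdot\,]$ and $C[\mathbb L,\cdot\,]$ have symbol $C$. Now apply Proposition \ref{criterion}.
\end{proof}

For the rest of the paper $N$ is finite. Then $\Gamma$ consists of the $N$-th roots of unity, so every symbol has the form
\begin{equation}\label{gf}
g_f(z)=\frac1N f(z^N)
\end{equation}
for a unique $f\in C(S^1)$.

To describe the special derivations in $B(N)$, identify $\ell^2(\Z)$ with $L^2(S^1,\mathbb C^N)$ by $E_{kN+r}\mapsto z^ke_r$, $0\leq r<N$. The periodic diagonal operators become the constant diagonal matrices. In terms of matrix units, $V=ze_{0,N-1}+\sum_{r=1}^{N-1}e_{r,r-1}$, so $V^N=zI$ and $V^re_{00}V^{-s}=e_{rs}$. Thus $\mathcal B(N)$ is the algebra of matrix-valued trigonometric polynomials and $B(N)=C(S^1,M_N(\mathbb C))$. For $f\in C(S^1)$, the derivation $\delta_f$ of \cite{KMRSW} is given by:
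\[\delta_f(F)(e^{it})=f(e^{it})\,\frac1i\frac{d}{dt}F(e^{it}).\]

\begin{theo}
Let $N$ be finite. For every derivation $\delta$ in $B(N)$ there is exactly one $f\in C(S^1)$ such that $\delta-\delta_f$ is inner.
\end{theo}

\begin{proof}
Since $V^N$ is central in $B(N)$, every derivation $\delta$ satisfies $\delta(V^{mN})=mV^{(m-1)N}\delta(V^N)$. Hence
\begin{equation}\label{exact}
T_{\sigma(\delta)}=\frac1NV^{-N}\delta(V^N).
\end{equation}
As $\delta_f(V^N)=f(V^N)V^N$, this gives $\sigma(\delta_f)=g_f$. So there is exactly one $f$ for which $\tilde\delta=\delta-\delta_f$ has symbol zero, and by Proposition \ref{criterion} no other $f$ can give an inner difference.

For this $f$, formula \eqref{exact} shows that $\tilde\delta(V^N)=0$. Step 1 in the proof of Proposition \ref{criterion}, with $m=N$, then turns $\tilde\delta$ into a derivation vanishing on $V$ and $V^*$. Step 2 changes nothing. Step 3, with $j=N$, gives a derivation vanishing on all the generators, that is, the zero derivation. Only inner derivations were added, so $\tilde\delta$ is inner.
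\end{proof}

Finally we construct the special derivations in $A(N)$.

\begin{lem}\label{special}
For $N$ finite and $f\in C(S^1)$ there is a unique derivation $d_f$ in $A(N)$ which vanishes on the periodic diagonal operators and satisfies
\[d_f(U)=\frac1N\,UT(f(V^N)),\qquad d_f(U^*)=-\frac1N\,T(f(V^N))U^*.\]
Its symbol is $g_f$.
\end{lem}

\begin{proof}
Put $h=T_{g_f}=\frac1NT(f(V^N))$. By \eqref{toeplitz} it commutes with every $W_\lambda$. On the space $c_{00}$ of finitely supported vectors define
\[H=\sum_{n\geq1}U^nhU^{*n}:\ c_{00}\to\ell^2(\Z_{\geq0});\]
the sum is finite on each vector. Every $a\in\mathcal A(N)$ preserves $c_{00}$, so $[H,a]$ is defined on $c_{00}$ and obeys the Leibniz rule. From \eqref{relations} and telescoping we get:
\[[H,W_\lambda]=0,\qquad [H,U]=Uh,\qquad [H,U^*]=-hU^*.\]
Consequently each $[H,a]$ is the restriction of a unique element $d_f(a)$ of $A(N)$, and $d_f$ is a derivation with the required values. It is unique because it is prescribed on generators. Since $U^*d_f(U)=T_{g_f}$, its symbol is $g_f$ by \eqref{compute}.
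\end{proof}

\begin{theo}
Let $N$ be finite. For every derivation $d$ in $A(N)$ there is exactly one $f\in C(S^1)$ such that $d-d_f$ is approximately inner.
\end{theo}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{special}, the condition on $f$ is $\sigma(d)=g_f$. By \eqref{gf} it has exactly one solution.
\end{proof}

\end{document}
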